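# A short proof that the finite-volume convex projective structures on a surface form a cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Goldman and Marquis that the moduli space of marked properly convex projective structures of finite volume on the surface of genus $g$ with $p\ge 0$ punctures is homeomorphic to $\mathbb R^{16g-16+6p}$. It uses linear algebra on one triangulation and one convexity lemma. For $p\ge1$, we also recover Marquis's identification of this space with a component of a space of representations.

## 1. Introduction

### 1.1. Presentation of the results

An open set $\Omega\subset\mathbb P^2=\mathbb P^2(\mathbb R)$ is *properly convex* if it is bounded and convex in some affine chart. A marked properly convex structure on a surface $S$ identifies $S$ with the quotient of such a set by a discrete subgroup of $G=\mathrm{SL}_3(\mathbb R)$. The Hilbert metric gives it a volume. Let $\beta_f(S)$ be the space of structures of finite volume up to isotopy, and let $\Sigma_{g,p}$ be the orientable surface of genus $g$ with $p$ punctures.

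**Theorem A.** *If $p\ge0$ and $2g-2+p>0$, then $\beta_f(\Sigma_{g,p})$ is homeomorphic to $\mathbb R^{16g-16+6p}$.*

Goldman [Gol] proved this for $p=0$ and Marquis [Mar1] in general, both by cutting the surface into pairs of pants. Benoist and Hulin [BH] gave an analytic proof. The shortest proofs we know use the coordinates of Fock and Goncharov [FG1, FG2], and were worked out in [CTT] and [HLTT]. The closest to ours is [HLTT]. It treats $p\ge1$, and takes as inputs the finite-volume criterion of [Mar2] and the straightening of ideal triangulations. For closed surfaces, these coordinates come with equalities and inequalities along closed curves [BD].

We keep the $\mathcal A$-coordinates of Fock and Goncharov, and simplify the proof around them in three ways.

- We twist the coordinates by two eigenvalues, as Zickert [Zic] does for 3-manifolds. One vector space then parametrizes the triangulated surface for all values of the eigenvalues. The closed case becomes a product, with no equation to solve.
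- One lemma on trees of convex cones gives convexity both for gluing triangles and for gluing along a closed curve.
- A count of disjoint balls shows that cusps are parabolic, and a remark on four points of a circle replaces straightening. We use no classification of ends, and no strict convexity when $p\geq1$.

Apart from the basic properties of the Hilbert metric, we quote only the three classical facts of §2.3. The punctured case needs just the first. The method also gives the second theorem of [Mar1], whose analogue for closed surfaces is due to Koszul and to Choi and Goldman [CG].

**Theorem B.** *Let $p\ge1$ and $2g-2+p>0$. Let $\mathrm{Hom}_P$ be the space of representations $\pi_1(\Sigma_{g,p})\to G$ that are parabolic around every puncture. Holonomy is a homeomorphism from $\beta_f(\Sigma_{g,p})$ onto a connected component of $\mathrm{Hom}_P/G$.*

We do not reprove the Fenchel–Nielsen fibrations through which [Mar1] reaches Theorem A, nor its variant for surfaces with boundary.

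Section 2 contains preliminaries. Theorem A is proved in Section 3 and Theorem B in Section 4.

## 2. Preliminaries

### 2.1. Hilbert geometry

A properly convex open set $\Omega$ is the image of two opposite open convex cones of $\mathbb R^3$ whose closures contain no line. Fix one of them, $C$, and write $u\le v$ if $v-u\in\overline C$. For $u,v\in C$, the Hilbert distance is
$$d_\Omega([u],[v])=\min\{\log(\beta/\alpha):\ \alpha,\beta>0,\ \alpha u\le v\le\beta u\}.$$
In an affine chart containing $\overline\Omega$, it is induced by the Finsler norm $\|w\|_q=1/t^++1/t^-$, where $t^\pm>0$ and $q\pm t^\pm w\in\partial\Omega$. If $B_q$ is the open unit ball of this norm, the Busemann measure $\mathrm{vol}_\Omega$ has density $1/\mathrm{Leb}(B_q)$.

The following properties are standard. Segments are geodesics and closed balls are compact. The stabilizer of $\Omega$ in $G$ acts properly and preserves $d_\Omega$ and $\mathrm{vol}_\Omega$. Both decrease when $\Omega$ grows. An ellipse is the hyperbolic plane, up to scale.

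The first lemma is deduced in [Mar2] from Benzécri's compactness theorem. We prove it directly.

**Lemma 2.1.** *The volume of a ball of radius $R$ is at least a positive constant depending only on $R$.*

*Proof.* Let $0<\varepsilon<1$, $w\in B_q$ and $y=q+\varepsilon w$. Since $q\pm w\in\Omega$, convexity gives
$$y+(1-\varepsilon)(\Omega-q)\subset\Omega,\qquad q+(1+\varepsilon)^{-1}(\Omega-y)\subset\Omega .$$
Hence $(1-\varepsilon)B_q\subset B_y\subset(1+\varepsilon)B_q$. So $q+\varepsilon B_q$ lies within distance $\varepsilon/(1-\varepsilon)$ of $q$, and has volume at least $\varepsilon^2/(1+\varepsilon)^2$. ∎

### 2.2. Dynamics of the elements preserving a cone

In this subsection $A\in G$ preserves $C$. We call $A$ *parabolic* if it is unipotent with a single Jordan block, and *hyperbolic* if it has three distinct positive eigenvalues.

**Lemma 2.2.** *If $d_\Omega(q,Aq)\le R$ for some $q$, then the moduli of any two eigenvalues of $A$ have ratio at most $e^R$.*

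*Proof.* Choose $u\in C$ with $\alpha u\le Au\le\beta u$ and $\beta/\alpha\le e^R$. For the norm with unit ball $\{v:-u\le v\le u\}$, we have $\|A\|\le\beta$ and $\|A^{-1}\|\le1/\alpha$. ∎

**Lemma 2.3.** *If $A$ generates an infinite discrete group and its eigenvalues have modulus $1$, then $A$ is parabolic.*

*Proof.* The powers of $A$ are unbounded, so $A$ is not diagonalizable over $\mathbb C$. It has a repeated eigenvalue, so all its eigenvalues are real, and $A^2=1+N$ with $N\neq0$ nilpotent. If $N^2=0$, then $C$ contains $A^{2n}u=u+nNu$ for all $u\in C$ and $n\in\mathbb Z$. As $C$ contains no line, this forces $N=0$. So $A$ has a single Jordan block, with eigenvalue $1$ because $\det A=1$. ∎

An *attracting flag* of $A$ is a pair $(v,f)$, where $v\in\overline C$ is an eigenvector and $f$ is an eigenform positive on $C$, such that:

- (a) the line $\ker f$ meets $\overline\Omega$ exactly at $[v]$, and is the only supporting line there;
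- (b) $A^n\to[v]$ uniformly on compact subsets of $\Omega$ as $n\to+\infty$.

The comparison with two ellipses below is also used in [Mar2].

**Lemma 2.4.** *Let $A$ be parabolic. There are linear coordinates with $r>0$ on $C$ and*
$$A^n(r,s,t)=(r,\ s+nr,\ t+ns+n^2r/2).$$
*In any such coordinates, consider the sets $H_a=\{t>s^2/2+a\}$ of the chart $r=1$. Then $H_M\subset\Omega\subset H_{-M}$ for some $M>0$. In particular $v=(0,0,1)$ and $f=r$ form an attracting flag, and $(A-1)^2=v\otimes f$.*

*Proof.* The formula is a normal form for $A$, and gives $n^{-2}A^nu\to r(u)v/2$. Since $\overline C$ contains no line, $r$ does not change sign on $C$. After negating all coordinates if necessary, $r>0$ on $C$, $v\in\overline C$ and $-v\notin\overline C$.

So each vertical line meeting $\Omega$ meets it in an upward half-line. The projection of $\Omega$ to the $s$-axis is an interval invariant under $s\mapsto s+1$. Hence $\Omega=\{t>\phi(s)\}$ for a convex function $\phi:\mathbb R\to\mathbb R$. By invariance, $\phi(s)-s^2/2$ is periodic, and so bounded. ∎

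Each $H_a$ is an ellipse in which vertical lines are geodesics ending at $[v]$. The set $H_M$ is a horoball of $H_{-M}$ centred at $[v]$.

**Lemma 2.5.** *Let $A$ be hyperbolic, with eigenbasis $(v,m,u)$ in decreasing order of eigenvalues. After changing signs, $v,u\in\overline C$ and the coordinates along $v$ and $u$ are positive on $C$. If $\partial\Omega$ is strictly convex and $C^1$, then $v$ and the coordinate along $u$ form an attracting flag.*

*Proof.* After rescaling, the iterates of a vector of $C$ tend to its component along $v$ as $n\to+\infty$, and along $u$ as $n\to-\infty$. Since $\overline C$ contains no line, neither coordinate changes sign on the open set $C$. All the assertions follow. ∎

### 2.3. Properly convex projective surfaces

Let $S=\Sigma_{g,p}$ be oriented, with Euler characteristic $\chi<0$ and fundamental group $\Gamma$. A *structure* on $S$ is a pair $(\mathrm{dev},\rho)$, where $\rho:\Gamma\to G$ is a representation and $\mathrm{dev}$ is a $\rho$-equivariant homeomorphism from $\widetilde S$ onto a properly convex open set $\Omega$. The set of pairs of finite volume has the compact-open topology, and $\beta_f(S)$ is its quotient by $G$ and by isotopy.

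The holonomy $\rho$ is faithful and discrete. It preserves both cones above $\Omega$, because $S$ is orientable, $G$ preserves the orientation of the sphere of rays, and the antipodal map reverses it.

**Fact 1** (Baer, Epstein [Eps]). *A homeomorphism of $S$ homotopic to the identity is isotopic to it.* Consequently $\rho$ and $\Omega$ determine the point of $\beta_f(S)$.

**Fact 2** (Dehn, Nielsen; see [FM, Ch. 8]). *If $S$ is closed, every isomorphism from $\Gamma$ to the fundamental group of a closed surface is induced by a homeomorphism.*

**Fact 3** (Kuiper, Benzécri; see [Gol, §3] and [Ben]). *For a structure on a closed surface $S$, the curve $\partial\Omega$ is strictly convex and $C^1$, and $\rho(\gamma)$ is hyperbolic for all $\gamma\ne1$.*

The next proposition is one half of the criterion of [Mar2]. The argument is of the usual thick–thin kind; compare [CLT].

**Proposition 2.6.** *If a structure has finite volume and $\gamma$ goes once around a puncture, then $\rho(\gamma)$ is parabolic.*

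*Proof.* Let $E\subset S$ be a closed half-infinite annulus around the puncture. It is unbounded, so it contains infinitely many points at distance more than $2$ from each other and from $\partial E$. Let $0<R<1$. By Lemma 2.1, the balls of radius $R$ around these points cannot all be embedded. So an essential loop of length less than $2R$ is based at one of them.

This loop stays in $E$, and so represents a conjugate of $\gamma^n$ with $n\ne0$. By Lemma 2.2, the moduli of the eigenvalues of $\rho(\gamma)$ have ratios at most $e^{2R}$. Let $R\to0$ and apply Lemma 2.3. ∎

## 3. Parametrization of the moduli space

If $p\ge1$, put $S'=S$ and $k=p$. If $p=0$, remove a non-separating simple closed curve $c$, and put $S'=S\setminus c$ and $k=2$. In both cases $S'$ has $k$ punctures and Euler characteristic $\chi$. Put
$$\Lambda=\{(\lambda,\mu)\in\mathbb R_{>0}^2:\ \lambda>\mu/\lambda>1/\mu\}.$$
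In logarithmic coordinates this is a nonempty open convex cone, so $\Lambda\cong\mathbb R^2$. We shall define a vector space $X$ of dimension $8|\chi|-2k$ and prove the following.

**Theorem 3.1.** *If $p\ge1$, then $\beta_f(S)\cong X$. If $p=0$, then $\beta_f(S)\cong X\times\Lambda\times\mathbb R^2$.*

In both cases the dimension is $8|\chi|-2p=16g-16+6p$, so Theorem A follows. We parametrize a combinatorial object in §3.1 and extract it from a structure in §3.2. The convexity lemma of §3.3 lets us go back, in §3.4 for $p\geq1$ and in §3.5 for $p=0$.

### 3.1. The combinatorial object

Fix an ideal triangulation of $S'$. It has $2|\chi|$ triangles and $3|\chi|$ edges. Its lift presents $\widetilde{S'}$ as a simplicial complex with its vertex set $V$ removed, and the dual graph is a tree. The free group $\Gamma'=\pi_1(S')$ acts simplicially, and freely on triangles and on oriented edges.

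Choose representatives $x_1,\dots,x_k$ of the orbits in $V$, and generators $\gamma_1,\dots,\gamma_k$ of their stabilizers. If $p=0$, choose both generators parallel to $c$, with the same orientation. Then
$$\Gamma=\langle\Gamma',h\mid h\gamma_1h^{-1}=\gamma_2\rangle .$$
For $x$ in the orbit of $x_i$, choose $\sigma_x\in\Gamma'$ with $\sigma_xx_i=x$, taking $\sigma_{x_i}=1$. Put $\gamma_x=\sigma_x\gamma_i\sigma_x^{-1}$. Define integers $n(\gamma,x)$ by $\gamma\sigma_x=\sigma_{\gamma x}\gamma_i^{\,n(\gamma,x)}$. They satisfy
$$n(\gamma'\gamma,x)=n(\gamma',\gamma x)+n(\gamma,x),\qquad n(\gamma_x,x)=1.\tag{1}$$

A *configuration* assigns to each $x\in V$ a vector $v_x\in\mathbb R^3$ and a linear form $f_x$, with $f_x(v_x)=0$, such that the *weights*
$$a_{xy}=f_x(v_y),\qquad \Delta_{xyz}=\det(v_x,v_y,v_z)$$
are positive for all oriented edges $xy$ and all positively oriented triangles $xyz$. In a triangle, the matrix of values of the three forms on the three vectors has zero diagonal and positive entries elsewhere. It is therefore invertible, and the three forms are independent.

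The weights are the $\mathcal A$-coordinates of [FG1], and the next lemma is as in [HLTT, §3].

**Lemma 3.2.** *Every family of positive weights comes from a configuration, which is unique up to a unique element of $G$.*

*Proof.* On a base triangle $xyz$, a unique element of $G$ brings the three vectors to $e_1,e_2,\Delta_{xyz}e_3$. The weights then determine the three forms.

Now cross an edge $xy$ towards a new vertex $z$. The forms $f_x$, $f_y$ and $\det(v_x,v_y,\cdot)$ are independent, so their prescribed values determine $v_z$. The values $a_{zx},a_{zy},0$ on the basis $v_x,v_y,v_z$ determine $f_z$. As the dual graph is a tree, each vertex is reached once and each weight is used once. ∎

Let $\lambda,\mu>0$. A configuration has *type* $(\lambda,\mu)$ and *holonomy* $\rho:\Gamma'\to G$ if, for all $\gamma$ and $x$,
$$\rho(\gamma)v_x=\lambda^{n(\gamma,x)}v_{\gamma x},\qquad f_x\circ\rho(\gamma)^{-1}=\mu^{n(\gamma,x)}f_{\gamma x}.\tag{2}$$
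The eigenvalues of $\rho(\gamma_x)$ are then $\lambda$, $\mu/\lambda$ and $1/\mu$. Relation (2) implies
$$a_{xy}=\mu^{n(\gamma,x)}\lambda^{n(\gamma,y)}a_{\gamma x,\gamma y},\qquad
\Delta_{xyz}=\lambda^{n(\gamma,x)+n(\gamma,y)+n(\gamma,z)}\Delta_{\gamma x,\gamma y,\gamma z}.\tag{3}$$
Conversely, (3) says that the right-hand sides of (2) form a configuration with the same weights. So Lemma 3.2 gives a unique $\rho(\gamma)\in G$ satisfying (2), and $\rho$ is a homomorphism by (1).

By (1) and the freeness of the action, a solution of (3) can be prescribed arbitrarily on representatives of the $6|\chi|+2|\chi|$ orbits of oriented edges and triangles. The logarithms of these values form a point of $\mathbb R^{8|\chi|}$.

We may also *rescale*, multiplying $v_x$ by $e^{\alpha_i}$ and $f_x$ by $e^{\beta_i}$ on the $i$-th orbit. This adds $\beta_i+\alpha_j$ to the coordinate of an edge from orbit $i$ to orbit $j$. It adds $\alpha_i+\alpha_j+\alpha_l$ to that of a triangle with vertices in orbits $i,j,l$.

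The resulting linear map $\mathbb R^{2k}\to\mathbb R^{8|\chi|}$ is independent of $(\lambda,\mu)$, and it is injective. Indeed, in its kernel each triangle gives $\alpha_j=-\beta_i=\alpha_l$, and likewise at the other two vertices. So the three $\alpha$'s are equal with sum zero, and everything vanishes. Let $X$ be a linear complement of the image. We have proved:

**Proposition 3.3.** *For every $(\lambda,\mu)$, the configurations of type $(\lambda,\mu)$, up to $G$ and rescaling, are in bijection with $X$. With the base triangle normalized as in Lemma 3.2, each $v_x$, $f_x$ and $\rho(\gamma)$ depends continuously on $w\in X$ and on $(\lambda,\mu)$.*

### 3.2. Construction of the combinatorial object

Let $(\mathrm{dev},\rho)$ have finite volume, and let $C$ be a cone above $\Omega$. Each $\rho(\gamma_i)$ has an attracting flag $(v_i,f_i)$. This follows from Proposition 2.6 and Lemma 2.4 if $p\ge1$, and from Fact 3 and Lemma 2.5 if $p=0$.

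Put $v_x=\rho(\sigma_x)v_i$ and $f_x=f_i\circ\rho(\sigma_x)^{-1}$. This is an attracting flag of $\rho(\gamma_x)$. If $p\ge1$, then (2) holds with $\lambda=\mu=1$. If $p=0$, it holds with some $(\lambda,\mu)\in\Lambda$, because $\gamma_1$ and $\gamma_2$ are conjugate in $\Gamma$.

**Proposition 3.4.** *For one of the two choices of $C$, this family is a configuration. Moreover $f_x(v_y)>0$ for all $x\neq y$.*

*Proof.* For $x\ne y$, the elements $\gamma_x$ and $\gamma_y$ generate a free group of rank two. If $[v_x]=[v_y]$, their images preserve a common flag by (a), and so generate a solvable group. This contradicts faithfulness. So the points $[v_x]$ are distinct. By (a) again, $f_x(v_y)>0$ for $x\ne y$, and no three of these points are collinear.

Draw a small loop around each puncture of $S'$. These loops lift to disjoint lines $\ell_x$, where $\ell_x$ is $\gamma_x$-invariant and meets only the edges at $x$. Given an edge $xy$, take its part between $\ell_x$ and $\ell_y$, and extend it along these lines in the directions of $\gamma_x$ and $\gamma_y$. By (b), $\mathrm{dev}$ sends this path to a path in $\Omega$ from $[v_x]$ to $[v_y]$. Edges with no common vertex give disjoint paths, whose endpoints are therefore unlinked on the circle $\partial\Omega$.

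Let $xyz$ and $yxz'$ be adjacent triangles. Of the three ways to pair four points of a circle, exactly one is linked. The pairings $\{xz,yz'\}$ and $\{xz',yz\}$ are unlinked, so $\{xy,zz'\}$ is linked. Hence $\det(v_x,v_y,v_z)$ and $\det(v_y,v_x,v_{z'})$ have the same sign. All the $\Delta_{xyz}$ thus have one sign, and replacing $C$ by $-C$ reverses it. ∎

We obtain a point $w\in X$. *The triple $(w,\lambda,\mu)$ is a continuous, conjugation-invariant function of $\rho$.* Indeed, if $p\ge1$, then $\mathbb Rv_i$ and $\ker f_i$ are the image and kernel of $(\rho(\gamma_i)-1)^2$. If $p=0$, they are sums of eigenspaces for simple eigenvalues. In both cases they vary continuously. Requiring that the logarithms of the absolute values of the weights lie in $X$ then determines $v_i$ and $f_i$, continuously and up to sign.

### 3.3. A convexity lemma

A *piece* is a closed convex cone of $\mathbb R^3$ that has nonempty interior and contains no line. A *wall* of a piece is a two-dimensional intersection with a supporting plane. Its two boundary rays are its *ends*. Two distinct walls of a piece meet at most in a common end.

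The nesting in the following proof is modelled on the inscribed and circumscribed polygons of [FG2].

**Lemma 3.5.** *Let $(K_\tau)$ be pieces indexed by the vertices of a tree. Assume the following.*

1. *Each edge $\tau\tau'$ is assigned a common wall of $K_\tau$ and $K_{\tau'}$, which lie on opposite sides of it. Distinct edges at a vertex have distinct walls.*
2. *Each end of this wall is assigned a linear form that vanishes on it, is positive on the other end, and is nonnegative on $K_\tau\cup K_{\tau'}$. If the walls of two edges at a vertex share an end, they assign it the same form.*

*Then the union of the pieces is convex, and all the assigned forms are nonnegative on it. The plane of each wall separates the pieces on the two sides of the corresponding edge. In particular, the pieces have disjoint interiors.*

*Proof.* Let $e$ be the edge from $\tau$ to $\tau'$, and $\bar e$ its reverse. Define a closed cone $D_e$ by three linear inequalities: both forms of $e$ are nonnegative, and the point is on the side of the wall containing $K_{\tau'}$. Then $K_{\tau'}\subset D_e$. Moreover,
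$$\text{every segment from }D_{\bar e}\text{ to }D_e\text{ meets the wall of }e,\tag{4}$$
because it meets the plane of the wall at a point where both forms are nonnegative.

Let $e'$ go from $\tau'$ to some $\tau''\ne\tau$. We claim that $D_{e'}\subset D_e$. By (4), the set $L=K_{\tau'}\cup D_{e'}$ is convex, and $K_{\tau'}\cap D_{e'}$ is the wall of $e'$. Let $\varphi$ be one of the three forms defining $D_e$.

If $\varphi$ is assigned to an end shared by the two walls, it is nonnegative on $D_{e'}$ by definition. Otherwise $\varphi$ vanishes at a point of the wall of $e$ lying outside $D_{e'}$. Near this point $L$ coincides with $K_{\tau'}$, where $\varphi\ge0$. So $\varphi$ has a local minimum $0$ on the convex set $L$, and $\varphi\ge0$ on $L$. This proves the claim.

Thus every piece beyond $e$ lies in $D_e$, and every other piece lies in $D_{\bar e}$. This gives all the conclusions except convexity. By (4), a segment between two pieces meets the first wall on the path joining them in the tree. Induction on the length of this path shows that the segment lies in the union. ∎

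**Corollary 3.6.** *Given a configuration, let $K_\tau$ be the cone spanned by the three vectors of the triangle $\tau$. These cones satisfy the conclusions of Lemma 3.5. The closure $K$ of their union is a piece on which all the $f_x$ are nonnegative. The vectors $v_x$ span distinct rays.*

*Proof.* Apply the lemma to the dual tree, with the forms $f_x$. Three of these forms are independent, so $K$ contains no line. If $y\ne x$ is not a neighbour of $x$, it is separated from $x$ by the side opposite $x$ in some triangle. The plane of that side does not contain $v_x$, so the two rays differ. ∎

If the configuration has holonomy $\rho$, then $\rho(\gamma)K_\tau=K_{\gamma\tau}$, and so $\rho(\Gamma')$ preserves $K$.

### 3.4. Proof of Theorem 3.1 for punctured surfaces

Let $w\in X$. Take the corresponding configuration of type $(1,1)$, with holonomy $\rho_w$, and let $\Omega_w$ be the image in $\mathbb P^2$ of the interior of $K$. In barycentric coordinates on $\widetilde S$, put
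$$\mathrm{dev}_w\Big(\sum\alpha_xx\Big)=\Big[\sum\alpha_xv_x\Big].$$
This map is equivariant and depends continuously on $w$. It is a local homeomorphism, since adjacent triangles go to opposite sides of their common edge. It is injective on the dense open union of the open triangles, and is therefore injective. Its image is open, and is the union of the triangles without their vertices, which lie on supporting lines. So the image is $\Omega_w$, and $(\mathrm{dev}_w,\rho_w)$ is a structure.

By Lemma 2.3, each $\rho_w(\gamma_x)$ is parabolic. In the chart of Lemma 2.4, a triangle with vertex $x$ is a vertical half-strip. Its high part has finite volume in the hyperbolic plane $H_M$, and hence in $\Omega_w\supset H_M$. So every triangle has finite volume. We obtain a continuous map $\Psi:X\to\beta_f(S)$.

By §3.2, we also have a continuous map $\Phi:\beta_f(S)\to X$, and $\Phi\Psi=\mathrm{id}$. Let $(\mathrm{dev},\rho)$ have finite volume and coordinate $w$. After conjugation, $\rho=\rho_w$ and $\Omega_w\subset\Omega$. By Fact 1, it only remains to prove that $\Omega_w=\Omega$.

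Suppose not, and put $\delta(q)=d_\Omega(q,\Omega\setminus\Omega_w)$. This function is continuous, invariant, and positive on $\Omega_w$. At each vertex of a triangle, Lemma 2.4 gives $H_M\subset\Omega_w\subset\Omega\subset H_{-M}$ for some $M$. As $q$ tends to this vertex within the triangle,
$$\delta(q)\ \ge\ d_{H_{-M}}(q,\,H_{-M}\setminus H_M)\longrightarrow\infty .$$
There are finitely many orbits of triangles, so $\delta$ has a positive lower bound on $\Omega_w$. Thus $\Omega_w$ is open and closed in the connected set $\Omega$, a contradiction. ∎

### 3.5. Proof of Theorem 3.1 for closed surfaces

Take the configuration given by $w\in X$ and $(\lambda,\mu)\in\Lambda$, with holonomy $\rho:\Gamma'\to G$ and piece $K$. Each $\rho(\gamma_x)$ is hyperbolic. Let $(v_x,m_x,u_x)$ be its eigenbasis, in decreasing order of eigenvalues, normalized by $f_x(u_x)=1$ and $\det(v_x,m_x,u_x)=1$. The coordinate along $u_x$ is $f_x$.

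Put $\epsilon_x=1$ if $\gamma_x$ moves the neighbours of $x$ counterclockwise around $x$, and $\epsilon_x=-1$ otherwise. Since $\gamma_1$ and $\gamma_2$ run along opposite sides of $c$, we have $\epsilon_{x_1}=-\epsilon_{x_2}$.

**Lemma 3.7.** *The coordinates along $v_x$ and $u_x$ and the form $\epsilon_x\det(v_x,u_x,\cdot)$ are nonnegative on $K$. The cone $W_x$ spanned by $v_x$ and $u_x$ is a wall of $K$. The walls of distinct vertices have no common end.*

*Proof.* By Lemma 2.5, $u_x\in K$ and the two coordinates are nonnegative on $K$. Let $y$ be a neighbour of $x$ and $\tau$ a triangle. For large $n$, the edge from $x$ to $\gamma_x^{-n}y$ has $\tau$ on its left if $\epsilon_x=1$, and on its right otherwise. By Corollary 3.6,
$$\epsilon_x\det(v_x,\rho(\gamma_x)^{-n}v_y,\cdot)\ge0\quad\text{on }K_\tau .$$
Since $f_x(v_y)>0$, the ray of $\rho(\gamma_x)^{-n}v_y$ tends to that of $u_x$. This gives the third inequality, and shows that $W_x$ is a wall.

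A ray is an end of at most two walls. A wall equals $W_y$ for at most two vertices $y$, since the $v_y$ span distinct rays. But if $W_y$ with $y\ne x$ shared an end with $W_x$, so would $W_{\gamma_x^ny}$ for every $n$. ∎

**Gluing.** The two remaining parameters are Goldman's [Gol]. For $\theta\in\mathbb R^2$, define $\rho(h)\in G$ by
$$v_{x_1}\mapsto e^{\theta_1}v_{x_2},\qquad m_{x_1}\mapsto e^{-\theta_1-\theta_2}m_{x_2},\qquad u_{x_1}\mapsto e^{\theta_2}u_{x_2}.\tag{5}$$
It conjugates $\rho(\gamma_1)$ to $\rho(\gamma_2)$. So $\rho$ extends to a representation $\rho_\omega$ of $\Gamma$, which is continuous in $\omega=(w,\lambda,\mu,\theta)$.

Since $\epsilon_{x_1}=-\epsilon_{x_2}$, the pieces $K$ and $\rho(h)K$ lie on opposite sides of their common wall $W_{x_2}$. The coordinates along $v_{x_2}$ and $u_{x_2}$ are nonnegative on both.

Consider the tree dual to the lifts of $c$. Its vertices are the cosets $\gamma\Gamma'$, and its edges at $\Gamma'$ are indexed by $V$. By Lemma 3.7, the pieces $\rho_\omega(\gamma)K$ satisfy the hypotheses of Lemma 3.5, with the translates of this wall and these two forms. Their union is therefore convex, and all the $f_x$ are nonnegative on it. So its interior $C_\omega$ defines an invariant properly convex open set $\Omega_\omega$.

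Every $\gamma\ne1$ moves the interior of a given cone $K_\tau$ off itself. Hence $\rho_\omega$ is faithful and discrete, and the torsion-free group $\Gamma$ acts properly and freely on $\Omega_\omega$. The quotient surface is closed, since its fundamental group is not free. By Facts 1 and 2, we obtain a point $\Psi(\omega)\in\beta_f(S)$.

**The inverse map.** Let $(\mathrm{dev},\rho)$ be a structure, and let $(w,\lambda,\mu)$ be given by §3.2. After conjugation, its configuration is the one used above, and $K\subset\overline C$. The element $\rho(h)$ conjugates $\rho(\gamma_1)$ to $\rho(\gamma_2)$, so it is diagonal with respect to the two eigenbases. It preserves $\overline C$ and has determinant $1$, so it has the form (5) for a unique $\theta$.

Thus $\rho=\rho_\omega$ and $\Omega_\omega\subset\Omega$. The quotient of $\Omega_\omega$ is compact and open in that of $\Omega$, so $\Omega_\omega=\Omega$. By Fact 1, the structure is $\Psi(\omega)$. Up to signs, the two eigenbases are continuous functions of $\rho$. So all of $\omega$ can be read continuously from the conjugacy class of $\rho$. Hence $\Psi$ is a bijection with continuous inverse.

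**Continuity of $\Psi$.** We use the averaging argument familiar from the Ehresmann–Thurston principle. Fix $\omega_0$, and identify $\widetilde S$ with $\Omega_{\omega_0}$. Let $Q\subset\widetilde S$ be a compact set meeting every orbit. Choose a smooth, compactly supported map $\psi:\widetilde S\to C_{\omega_0}\cup\{0\}$ such that $\psi(q)$ lies on the line $q$ and $\psi\neq0$ on $Q$.

The cone $C_{\omega_0}$ is the interior of the convex cone generated by the vectors $\rho_{\omega_0}(\gamma)v_x$. So the support of $\psi$ lies in the interior of a polygon spanned by finitely many of them. They vary continuously, so $\psi$ takes values in $C_\omega\cup\{0\}$ for $\omega$ near $\omega_0$. The locally finite sum
$$D_\omega(q)=\Big[\sum_{\gamma\in\Gamma}\rho_\omega(\gamma)\,\psi(\gamma^{-1}q)\Big]$$
then defines a $\rho_\omega$-equivariant map $\widetilde S\to\Omega_\omega$. This map and its differential depend continuously on $\omega$, and $D_{\omega_0}$ is the identity.

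For $\omega$ near $\omega_0$, the map $D_\omega$ is therefore a local diffeomorphism on $Q$, and hence everywhere. As $S$ is compact, the induced map $S\to\Omega_\omega/\rho_\omega(\Gamma)$ is a covering. So $D_\omega$ is a homeomorphism onto $\Omega_\omega$, and the continuous family $(D_\omega,\rho_\omega)$ represents $\Psi(\omega)$. This completes the proof of Theorem 3.1, and of Theorem A. ∎

## 4. Connected components of spaces of representations

### 4.1. An inequality

Let $p\ge1$, and let $\mathcal H\subset\mathrm{Hom}_P$ be the set of holonomies of finite-volume structures. By Section 3, $\mathcal H$ is also the set of holonomies of configurations of type $(1,1)$. By Lemma 2.4, we can rescale such a configuration so that
$$(\rho(\gamma_x)-1)^2=v_x\otimes f_x\quad\text{for all }x.\tag{6}$$

The following analogue of Shimizu's lemma prevents degeneration. Collar inequalities play a similar role in [BGLPW].

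**Lemma 4.1.** *Under (6), every edge $xy$ satisfies $\kappa:=f_x(v_y)f_y(v_x)\ge1$.*

*Proof.* Choose signs so that $y'=\gamma_x^{\pm1}y$ and $x'=\gamma_y^{\pm1}x$ lie on the same side of $xy$. For $A=\rho(\gamma_x)$ we have $A+A^{-1}=2+(A-1)^2$, so
$$f_y(Av_y)+f_y(A^{-1}v_y)=\kappa .$$
Hence $f_y(v_{y'})\le\kappa$. Likewise $f_x(v_{x'})\le\kappa$.

The chords $xx'$ and $yy'$ of $\overline\Omega$ meet. This is clear if $x'=y'$. Otherwise, the edges $xy'$ and $yx'$ do not cross, nor do the chords $xy$ and $x'y'$, so the third pairing does. Therefore
$$\alpha v_x+v_{x'}=\beta v_y+\delta v_{y'}\qquad\text{with }\alpha,\beta\ge0,\ \delta>0 .$$
By equivariance, $f_y(v_{x'})=f_y(v_x)$ and $f_x(v_{y'})=f_x(v_y)$. Applying $f_y$ and $f_x$ to the relation gives
$$\delta f_y(v_{y'})\ge f_y(v_x),\qquad f_x(v_{x'})\ge\delta f_x(v_y).$$
Thus $\kappa^2\ge f_y(v_{y'})f_x(v_{x'})\ge\kappa>0$. ∎

### 4.2. Conclusion

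*Proof of Theorem B.* Near a point of $\mathcal H$, we can choose $v_{x_i}$ and $f_{x_i}$ satisfying (6) continuously in $\rho\in\mathrm{Hom}_P$, and extend them equivariantly. The finitely many distinct weights remain positive, so $\mathcal H$ is open.

Let $\rho_n\in\mathcal H$ converge to $\rho\in\mathrm{Hom}_P$. Take configurations satisfying (6) in which the $v_{x_i}$ are unit vectors. A subsequence converges to a $\rho$-equivariant family with nonnegative weights. Its edge weights are positive by Lemma 4.1. In each triangle, the matrix of values of the forms on the vectors is then invertible, so $\Delta_{xyz}\ne0$. The limit is thus a configuration, and $\mathcal H$ is closed.

So $\mathcal H/G$ is open and closed in $\mathrm{Hom}_P/G$. By §3.2 and §3.4, the holonomy map $\beta_f(S)\to\mathcal H/G$ has the continuous inverse $[\rho]\mapsto\Psi(w(\rho))$. Hence $\mathcal H/G$ is homeomorphic to $X$, and is a connected component. ∎
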